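\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\nr}{\mathrm{nor}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jn}[1]{\lvert #1\rvert_J}
\newcommand{\gn}[1]{\lvert #1\rvert_h}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Optimal convergence of hybrid and upwind methods]{Optimal convergence of equal-order hybrid and upwind methods for Maxwell's equations and the vector Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

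\begin{abstract}
We construct a commuting projection for hybrid finite element methods that use polynomials of one degree $r\geq0$ for all unknowns and a penalty of order one. The construction applies to the curl in three dimensions and, more generally, to the exterior derivative in every dimension and form degree. It shows that the upwind discontinuous Galerkin method for Maxwell's equations converges with the optimal order $r+1$, rather than the classical order $r+\frac12$, on all shape-regular tetrahedral meshes. The domain may be any Lipschitz polyhedron, and the coefficients may be discontinuous. We also obtain an optimally convergent hybrid method for the vector Laplacian whose penalty does not depend on the corners and edges of the domain. A separate argument removes the remaining half-order loss for equal-order HDG approximations of the Hodge Laplacian on convex domains. The main tool is a quantitative, local form of Poincar\'e duality for Whitney forms.
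\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz polyhedron with outer unit normal $\nu$. We are concerned with the vector Laplace problem
\begin{equation}\label{e:laplace3}
-\nabla\nabla\cdot u+\nabla\times\nabla\times u+\alpha u=f\ \text{ in }\Omega,
\qquad u\times\nu=0,\quad \nabla\cdot u=0\ \text{ on }\partial\Omega,
\end{equation}
and with Maxwell's equations for the electric field $u$ and the magnetic field $-\rho$,
\begin{equation}\label{e:maxwell3}
\varepsilon\,\partial_tu+\nabla\times\rho=f,\quad
\mu\,\partial_t\rho-\nabla\times u=0\ \text{ in }\Omega,
\qquad u\times\nu=0\ \text{ on }\partial\Omega.
\end{equation}
Both involve the first-order operator $A(u,\rho)\coloneqq(\nabla\times\rho,-\nabla\times u)$. When $\Omega$ is not convex, their solutions need not lie in $H^1$, and continuous finite elements for \eqref{e:laplace3} may converge to the wrong limit.

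Barker, Cao, and Stern \cite{BCS} gave a primal hybrid method of arbitrary order for the two-dimensional version of \eqref{e:laplace3}, extending a method of Brenner, Cui, Li, and Sung \cite{BCLS}. Their analysis rests on a commuting projection \cite{BS,Mirebeau} and on a penalty tuned to each corner of the domain. They identified the projection and the penalty as the two obstacles in dimension three. Since then, lowest-order primal schemes have been found in all dimensions \cite{Zhang,DZ}, and hybridizable discontinuous Galerkin (HDG) methods with degree-$r$ polynomials and $O(1)$ penalties have been analyzed by Cockburn, N\'u\~nez, and S\'anchez \cite{CNS} in the plane and by Reedy, Stern, and Xue \cite{RSX} in general. On convex domains, \cite{RSX} proves order $r+1$ for the Hodge--Dirac problem and for $u$ and $\nabla\cdot u$ in \eqref{e:laplace3}, but only order $r+\frac12$ for $\nabla\times u$.

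The same half order is a much older issue for \eqref{e:maxwell3}, where the hybrid method with a suitable $O(1)$ penalty is the upwind discontinuous Galerkin (DG) method \cite{HW}. The standard analysis gives order $r+\frac12$ \cite{JP,HP}, and in particular order $\frac12$ for the finite volume case $r=0$ \cite{VV}. For scalar transport, this rate cannot be improved \cite{Peterson}. For acoustics, and hence for Maxwell's equations in the plane, order $r+1$ holds on simplicial meshes \cite{CQ,SX}; the basic tool there is the elementwise projection of Cockburn, Gopalakrishnan, and Sayas \cite{CGS}. That projection is specific to the gradient and the divergence. For the three-dimensional curl, order $r+1$ is observed in computations \cite{HW,NPC}, and optimal estimates are known for variants with other spaces or with mesh-dependent penalties \cite{DS,HLX}. To our knowledge, it has not been proved for the upwind method itself on general tetrahedral meshes.

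Here we construct the missing projection. Let $W_h$ be the space of discontinuous degree-$r$ pairs $(u_h,\rho_h)$, let $P_h$ be the $L^2$ projection onto $W_h$, and let $A_h$ be the discretization of $A$ defined by the hybrid method. We prove that there is a linear map $\Pi_h$ from the domain of $A$ into $W_h$ such that
\begin{equation}\label{e:intro}
A_h\Pi_hU=P_hAU,\qquad
\norm{\hh^{-1/2}(U-\Pi_hU)}_\Omega\lesssim
\norm{\hh^{-1/2}(U-P_hU)}_\Omega+\norm{\hh^{1/2}(AU-P_hAU)}_\Omega ,
\end{equation}
where $\hh$ is the local mesh size (Theorem~\ref{t:projection}). The constant is independent of $\Omega$, and the result holds for differential forms of any degree in any dimension. Our error estimates, all on shape-regular simplicial meshes, are as follows.
\begin{itemize}
\item The upwind DG method for \eqref{e:maxwell3} has order $r+1$ for piecewise smooth solutions, on every Lipschitz polyhedron (Theorem~\ref{t:maxwell}). In particular, the upwind finite volume scheme has order one.
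\item When the solution and its time derivative are only in $H^s$, the order is $s$ rather than $s-\frac12$. On quasi-uniform meshes, this holds for arbitrarily small $s>0$.
\item For $\alpha>0$, two positive-definite hybrid solves with penalty $1$ approximate $u$, $\nabla\cdot u$, and $\nabla\times u$ in \eqref{e:laplace3} with optimal order, whatever the angles and topology of $\Omega$ (Corollary~\ref{c:laplace}).
\item The coupled HDG method for the Hodge Laplacian has order $r+1$ in both auxiliary variables on convex domains, in every dimension and form degree (Theorem~\ref{t:coupled}).
\end{itemize}
The first three statements follow from \eqref{e:intro} and use no elliptic regularity. The fourth uses a duality argument.

Section~\ref{s:method} defines the method and isolates the three properties of its fluxes that we need. Section~\ref{s:projection} contains the construction of $\Pi_h$, and the error estimates are derived in Section~\ref{s:errors}.

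\section{The hybrid method}\label{s:method}

\subsection{Setting and definition of the method}

From now on, $\Omega\subset\mathbb{R}^n$ is a bounded Lipschitz polytope, with $n\geq2$. We use the notation of finite element exterior calculus \cite{AFW06,AFW10}. Thus $\dd$ is the exterior derivative, $\delta$ is its formal adjoint, and $\star$ is the Hodge star. The space $\mathring H\Lambda^k$ consists of the $L^2$ $k$-forms $u$ with $\dd u\in L^2$ and vanishing tangential trace, and $H^*\Lambda^k$ consists of those with $\delta u\in L^2$. For $0\leq k\leq n-1$, define
\[
A(u,\rho)\coloneqq(\delta\rho,-\dd u),\qquad
D(A)\coloneqq\mathring H\Lambda^k\times H^*\Lambda^{k+1}.
\]
This operator is skew-adjoint on $L^2$. The Hodge star exchanges the two components, so the case of a vanishing normal trace for $\rho$ is included as well. Let $M=M(x)$ be measurable, symmetric, bounded, and uniformly positive-definite. We consider the stationary and evolution problems
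\begin{subequations}
\begin{align}
MU+AU&=F,\label{e:stationary}\\
M\partial_tU+AU&=F.\label{e:evolution}
\end{align}
\end{subequations}
When $n=3$, $k=1$, and $M=\operatorname{diag}(\varepsilon,\mu)$, problem \eqref{e:evolution} is \eqref{e:maxwell3}. The case $k=0$ is acoustics.

Let $\Th$ be a conforming, shape-regular simplicial mesh of $\Omega$, with facets $\Eh$ and interior facets $\Eh^\circ$. Let $\hh$ be the function equal to $h_K\coloneqq\operatorname{diam}K$ on each $K\in\Th$, and assume that $h\coloneqq\max_Kh_K\leq1$. The subscripts $\Th$ and $\partial\Th$ indicate $L^2$ products and norms summed over the elements and over their boundaries. Derivatives of broken fields are taken elementwise. On $\partial K$, with outer unit normal $\nu$, let $u^\tg$ be the tangential trace of $u$, and let $\rho^\nr\coloneqq\iota_\nu\rho$. Then
\begin{equation}\label{e:ibp}
(\dd u,\rho)_K-(u,\delta\rho)_K=\langle u^\tg,\rho^\nr\rangle_{\partial K}.
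\end{equation}
In the Maxwell case, $\rho^\nr=\rho\times\nu$.

For an integer $r\geq0$, the finite element spaces are
\[
W_h\coloneqq\prod_{K\in\Th}\mathcal P_r\Lambda^k(K)\times\mathcal P_r\Lambda^{k+1}(K),\qquad
\hat V_h\coloneqq\Bigl\{\hat v\in\prod_{e\in\Eh}\mathcal P_r\Lambda^k(e):\hat v=0\text{ on }\partial\Omega\Bigr\}.
\]
The penalty $\gamma$ is constant on each facet of each element, may differ on the two sides of a facet, and satisfies $0<\gamma_0\leq\gamma\leq\gamma_1$. The hybrid method for \eqref{e:stationary} (cf.~\cite{NPC,AFGS}) seeks $U_h=(u_h,\rho_h)\in W_h$ and $\hat u_h\in\hat V_h$ such that
\begin{subequations}\label{e:hybrid}
\begin{align}
(MU_h,V)_\Omega-(U_h,AV)_{\Th}
-\langle\hat\rho_h,v^\tg\rangle_{\partial\Th}
-\langle\hat u_h,\eta^\nr\rangle_{\partial\Th}&=(F,V)_\Omega,\label{e:hybrid_a}\\
\langle\hat\rho_h,\hat v\rangle_{\partial\Th}&=0,\label{e:hybrid_b}
\end{align}
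\end{subequations}
for all $V=(v,\eta)\in W_h$ and $\hat v\in\hat V_h$, where $\hat\rho_h\coloneqq\rho_h^\nr-\gamma(u_h^\tg-\hat u_h)$. For \eqref{e:evolution}, we replace $MU_h$ by $M\partial_tU_h$ and take $U_h(0)\coloneqq P_hU(0)$.

In Sections~\ref{s:method} and~\ref{s:projection}, the constants hidden in $\lesssim$ depend only on $n$, $r$, $\gamma_0$, $\gamma_1$, and the shape regularity.

\subsection{Reduction to a method with jump terms}

Call $U=(u,\rho)$ \emph{piecewise regular} if, on each $K$, it lies in $H^s(K)$ for some $s>\frac12$ and $AU\in L^2(K)$. On an interior facet shared by $K^+$ and $K^-$, put
\[
\jump u\coloneqq u^{\tg}_+-u^{\tg}_-,\qquad
\jump\rho\coloneqq\rho^{\nr}_++\rho^{\nr}_-,\qquad
\hat u\coloneqq\frac{\gamma_+u^\tg_++\gamma_-u^\tg_--\jump\rho}{\gamma_++\gamma_-}.
\]
On a boundary facet, put $\jump u\coloneqq u^\tg$, $\jump\rho\coloneqq0$, and $\hat u\coloneqq0$. With $\hat\rho\coloneqq\rho^\nr-\gamma(u^\tg-\hat u)$, define
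\begin{align*}
b(U,V)&\coloneqq-(U,AV)_{\Th}-\langle\hat\rho,v^\tg\rangle_{\partial\Th}-\langle\hat u,\eta^\nr\rangle_{\partial\Th},\\
\jn U^2&\coloneqq\sum_{e\in\Eh}\bigl(\norm{\jump u}_e^2+\norm{\jump\rho}_e^2\bigr).
\end{align*}
A piecewise regular field belongs to $D(A)$ exactly when $\jn U=0$.

Equation \eqref{e:hybrid_b} says that $\hat\rho_{h,+}+\hat\rho_{h,-}=0$ on interior facets, which is equivalent to the formula above for $\hat u_h$. Hence \eqref{e:hybrid} reduces to
\begin{equation}\label{e:reduced}
(MU_h,V)_\Omega+b(U_h,V)=(F,V)_\Omega\qquad\text{for all }V\in W_h.
\end{equation}
We define $A_h\colon W_h\to W_h$ by $(A_hU,V)_\Omega=b(U,V)$, and we denote its $L^2$ adjoint by $A_h^*$.

\begin{remark}\label{r:upwind}
The fluxes satisfy $\hat\rho-\gamma\hat u=\rho^\nr-\gamma u^\tg$ on each $\partial K$. If $\varepsilon$ and $\mu$ are elementwise constant scalars and $\gamma|_{\partial K}=(\varepsilon_K/\mu_K)^{1/2}$, this quantity is the outgoing characteristic variable of \eqref{e:maxwell3}. Thus $b$ is the upwind DG form, and $r=0$ gives the Godunov finite volume scheme.
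\end{remark}

\begin{lemma}\label{l:b}
Let $U$ and $V$ be piecewise regular, and suppose that at least one of them is piecewise polynomial. Then
\begin{align}
\bigl|b(U,V)-(AU,V)_{\Th}\bigr|&\lesssim\jn U\norm V_{\partial\Th},\label{e:b1}\\
\bigl|b(U,V)+(U,AV)_{\Th}\bigr|&\lesssim\norm U_{\partial\Th}\jn V.\label{e:b2}
\end{align}
Moreover, for all $U\in W_h$,
\begin{equation}\label{e:b3}
\jn U^2\lesssim b(U,U).
\end{equation}
\end{lemma}

\begin{proof}
Since $\hat u$ is single-valued and $\hat\rho_+=-\hat\rho_-$, the facet terms in $b$ involve $V$ only through $\jump v$ and $\jump\eta$. This gives \eqref{e:b2}.

Next, let $q\coloneqq u^\tg-\hat u$. On interior facets, $q_+-q_-=\jump u$ and $\gamma_+q_++\gamma_-q_-=\jump\rho$, while $q=\jump u$ on boundary facets. Hence $\norm q_{\partial\Th}$ and $\jn U$ are equivalent. By \eqref{e:ibp},
\[
b(U,V)=(AU,V)_{\Th}+\langle q,\gamma v^\tg+\eta^\nr\rangle_{\partial\Th},
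\]
which gives \eqref{e:b1}. Finally, $(AU,U)_{\Th}=-\langle u^\tg,\rho^\nr\rangle_{\partial\Th}$ and $\gamma q=\rho^\nr-\hat\rho$, so
\[
b(U,U)=\langle\gamma q,q\rangle_{\partial\Th}-\langle\hat\rho,\hat u\rangle_{\partial\Th}=\langle\gamma q,q\rangle_{\partial\Th}.\qedhere
\]
\end{proof}

The analysis below uses no other property of $b$. Note that the transposed form $(U,V)\mapsto b(V,U)$ satisfies Lemma~\ref{l:b} with $-A$ in place of $A$.

\subsection{Well-posedness and static condensation}\label{s:condensation}

By \eqref{e:b3}, problem \eqref{e:reduced} is uniquely solvable on every mesh. When $M=\operatorname{diag}(\alpha,1)$ with $\alpha>0$, it also has a primal form. Define $\dd_h(v,\hat v)\in\mathcal P_r\Lambda^{k+1}(K)$ on each $K$ by
\[
\bigl(\dd_h(v,\hat v),\eta\bigr)_K=(v,\delta\eta)_K+\langle\hat v,\eta^\nr\rangle_{\partial K}\qquad\text{for all }\eta\in\mathcal P_r\Lambda^{k+1}(K).
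\]
If $F=(f,g)$, then \eqref{e:hybrid_a} gives $\rho_h=\dd_h(u_h,\hat u_h)+P_hg$, and the remaining equations become
\[
\bigl(\dd_h(u_h,\hat u_h),\dd_h(v,\hat v)\bigr)_{\Th}+\alpha(u_h,v)_\Omega
+\bigl\langle\gamma(u_h^\tg-\hat u_h),v^\tg-\hat v\bigr\rangle_{\partial\Th}
=(f,v)_\Omega-\bigl(g,\dd_h(v,\hat v)\bigr)_{\Th}.
\]
The left-hand side is symmetric positive-definite. Eliminating $u_h$ element by element therefore leaves a symmetric positive-definite system for $\hat u_h$, as in \cite{BCS}.

\section{Stability and the commuting projection}\label{s:projection}

\subsection{Preliminary estimates}

For a simplex $S$ of the mesh, let $\omega_S$ be the union of the elements containing $S$. Since $\overline\Omega$ is a manifold with boundary, any two of these elements are joined by a chain of elements meeting in facets that contain $S$. By shape regularity, they are bounded in number, and their diameters are all comparable to a single number $h_S$.

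We will use the conforming spaces $\mathcal P^-_{r+1}\Lambda^j(\Th)$ and their subspaces $\mathring{\mathcal P}^-_{r+1}\Lambda^j(\Th)$ with vanishing trace on $\partial\Omega$. The following facts are from \cite[Sections 3--5]{AFW06}. The shape functions include $\mathcal P_r\Lambda^j$, and every closed shape function has degree at most $r$. The degrees of freedom are moments of traces on subsimplices, and the associated canonical interpolant $I_h$ commutes with $\dd$. Put
\[
C_h\coloneqq\mathring{\mathcal P}^-_{r+1}\Lambda^k(\Th)\times\star\,\mathcal P^-_{r+1}\Lambda^{n-k-1}(\Th)\subset D(A).
\]
Then $AC_h\subset W_h$ and $C_h\cap\ker A\subset W_h$.

The next two lemmas use standard techniques: averaging, as in \cite{HPSS,EG}, and bubble functions, as in \cite{Verfurth,Gudi}.

\begin{lemma}\label{l:average}
For every $V\in W_h$, there exists $V^c\in C_h$ such that
\[
\norm{\hh^{-1/2}(V-V^c)}_\Omega+\norm{V-V^c}_{\partial\Th}+\norm{\hh^{1/2}A(V-V^c)}_{\Th}\lesssim\jn V.
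\]
\end{lemma}

\begin{proof}
Write $V=(v,\eta)$. Define $v^c$ by averaging each degree of freedom of $v$ over the elements that share it, and by setting those on $\partial\Omega$ to zero. The values of a degree of freedom on the two sides of a facet $e$ differ by a linear functional of $\jump v|_e$. On a boundary facet, the value itself is such a functional. Following chains of elements and scaling, we obtain
\[
\norm{v-v^c}_K^2\lesssim h_K\sum_{e\cap K\neq\emptyset}\norm{\jump v}_e^2.
\]
Treat $\star\eta$ in the same way, without the boundary condition. This bounds the first term, and inverse inequalities bound the other two.
\end{proof}

For $U\in D(A)$, we measure the approximation error by
\[
\mathsf E_h(U)\coloneqq\norm{\hh^{-1/2}(U-P_hU)}_\Omega+\norm{\hh^{1/2}(AU-P_hAU)}_\Omega.
\]

\begin{lemma}\label{l:bubble}
For all $U\in D(A)$, we have $\norm{\hh^{1/2}A(U-P_hU)}_{\Th}+\jn{P_hU}\lesssim\mathsf E_h(U)$.
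\end{lemma}

\begin{proof}
Write $X=(u_X,\rho_X)\coloneqq P_hU$. Let $Y=(v,\eta)$ be continuous and piecewise polynomial, with $v=0$ on $\partial\Omega$. By skew-adjointness and \eqref{e:ibp},
\begin{equation}\label{e:residual}
\bigl(A(U-X),Y\bigr)_{\Th}+(U-X,AY)_\Omega
=\sum_{e\in\Eh}\Bigl(\langle\jump{\rho_X},v^\tg\rangle_e+\langle\jump{u_X},\eta^\nr_+\rangle_e\Bigr).
\end{equation}
First take $Y=\beta_K(P_hAU-AX)$, where $\beta_K$ is the element bubble on $K$. The right-hand side vanishes, so norm equivalence and an inverse inequality give
\[
\norm{P_hAU-AX}_K\lesssim h_K^{-1}\norm{U-X}_K+\norm{AU-P_hAU}_K.
\]
This bounds the first term. Next take $Y=\beta_e(\jump{\rho_X},\nu_+\wedge\jump{u_X})$, where $\beta_e$ is the facet bubble on $\omega_e$ and the jumps are extended constantly in the normal direction. With $J_e^2\coloneqq\norm{\jump{u_X}}_e^2+\norm{\jump{\rho_X}}_e^2$, we have $\norm Y_\Omega+h_e\norm{AY}_\Omega\lesssim h_e^{1/2}J_e$. Hence \eqref{e:residual} gives
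\[
J_e\lesssim h_e^{1/2}\norm{A(U-X)}_{\omega_e}+h_e^{-1/2}\norm{U-X}_{\omega_e}.
\]
Squaring and summing over the facets bounds the second term.
\end{proof}

\subsection{A local form of Poincar\'e duality}

A form that is orthogonal to all closed forms is coexact. We need a substitute for this fact when the form is orthogonal only to the \emph{discrete} closed forms. In three dimensions, the result below says that a discretely divergence-free field agrees with the curl of a lowest-order edge element field, up to a remainder that is smaller by a local factor $\hh$ in a dual norm.

The proof adapts Weil's proof of the de Rham theorem \cite{Weil}, with the cone operators used by Dupont \cite{Dupont}, and Zeeman's double complex for Poincar\'e duality \cite{Zeeman}. Related constructions for finite elements are due to Sch\"oberl \cite{Schoberl} and to Falk and Winther \cite{FW}.

Let $\Delta_m$ be the set of $m$-simplices of the mesh, each with a fixed orientation, and let $\Delta_{-1}\coloneqq\{\emptyset\}$. For $R\in\Delta_{m+1}$ and $S\in\Delta_m$, let $[R:S]\in\{0,\pm1\}$ be the incidence number, with $[R:\emptyset]=1$ for vertices $R$. Then
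\begin{equation}\label{e:dd}
\sum_S[R:S][S:S']=0.
\end{equation}
The Whitney form $\phi_S$ of $S\in\Delta_m$ is supported in $\omega_S$, has zero trace on each facet not containing $S$, and satisfies
\[
\dd\phi_S=\sum_R[R:S]\phi_R,\qquad|\phi_S|\lesssim h_S^{-m},\qquad\sum_{S\in\Delta_0}\phi_S=1.
\]
In this subsection, $(\mathcal C,\mathcal W)$ is either of the following pairs of complexes:
\begin{alignat*}{2}
\mathcal C^j&=\mathring{\mathcal P}^-_{r+1}\Lambda^j(\Th),&\qquad\mathcal W^j&=\operatorname{span}\{\phi_R:R\in\Delta_j\};\\
\mathcal C^j&=\mathcal P^-_{r+1}\Lambda^j(\Th),&\qquad\mathcal W^j&=\operatorname{span}\{\phi_R:R\in\Delta_j,\ R\not\subset\partial\Omega\}.
\end{alignat*}
Thus exactly one of $\mathcal C$ and $\mathcal W$ carries a boundary condition. For a nonempty simplex $S$, let $\mathcal W_S$ be the subcomplex spanned by the $\phi_R\in\mathcal W$ with $R\supseteq S$.

\begin{lemma}\label{l:local}
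If $\phi_S\in\mathcal C$, then $\mathcal W_S$ is exact in all degrees less than $n$, and an element of $\mathcal W_S^n$ lies in $\dd\mathcal W_S^{n-1}$ if and only if its integral vanishes. If $\phi_S\notin\mathcal C$, then $\mathcal W_S$ is exact in all degrees.
\end{lemma}

\begin{proof}
The span of all $\phi_R$ with $R\supseteq S$ is isomorphic to the simplicial cochain complex of $\overline\Omega$ relative to the complement of the open star of $S$. Its cohomology is the local cohomology of $\overline\Omega$ at the barycenter of $S$; see \cite{Munkres}. Since $\overline\Omega$ is a manifold with boundary, this is $\mathbb R$, concentrated in degree $n$, if $S\not\subset\partial\Omega$, and it is zero if $S\subset\partial\Omega$.

In the remaining case, $S\subset\partial\Omega$ and $\mathcal W$ carries the boundary condition. Then $\mathcal W_S$ is the kernel of the restriction from the complex above onto the corresponding complex for the $(n-1)$-manifold $\partial\Omega$. The latter has cohomology $\mathbb R$, concentrated in degree $n-1$. By the long exact sequence, $\mathcal W_S$ has cohomology $\mathbb R$, concentrated in degree $n$.

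Finally, if $\phi_S\in\mathcal C$, then the forms in $\mathcal W_S$ have zero trace on $\partial\Omega$. The integral is therefore a nonzero functional on $\mathcal W_S^n$ that vanishes on the codimension-one subspace $\dd\mathcal W_S^{n-1}$.
\end{proof}

\begin{lemma}\label{l:duality}
Let $0\leq j\leq n-1$, and let $f\in L^2\Lambda^j$ be orthogonal to every closed form in $\mathcal C^j$. Then there exists $\psi\in\mathcal W^{n-j-1}$ such that $\norm{\hh^{1/2}\dd\psi}_\Omega\lesssim\norm{\hh^{1/2}f}_\Omega$ and
\begin{equation}\label{e:duality}
\Bigl|(f,c)_\Omega-\int_\Omega\dd\psi\wedge c\,\Bigr|\lesssim\norm{\hh^{1/2}f}_\Omega\norm{\hh^{1/2}\dd c}_\Omega\qquad\text{for all }c\in\mathcal C^j.
\end{equation}
\end{lemma}

\begin{proof}
We show that both terms on the left of \eqref{e:duality} are close to the same sum over $\Delta_j$.

\emph{Step 1: local potentials for $c$.}
Call a piecewise polynomial form on $\omega_S$ \emph{admissible} if its trace is single-valued on the interior facets containing $S$ and, when $\mathcal C$ carries the boundary condition, vanishes on the boundary facets containing $S$. If $w$ is admissible and $R\supseteq S$, then $\phi_R\wedge w$, extended by zero, has single-valued traces on all facets. Its trace on $\partial\Omega$ vanishes if $\mathcal C$ carries the boundary condition, and also if $\phi_R\in\mathcal W$.

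Fix a vertex $x_S$ of each $S$. For an $\ell$-form $w$ on $\omega_S$ with $\ell\geq1$, define on each element
\[
(\mathfrak p_Sw)(x)\coloneqq\int_0^1\tau^{\ell-1}\,\iota_{x-x_S}w\bigl(x_S+\tau(x-x_S)\bigr)\,\dd\tau.
\]
The Poincar\'e lemma gives $w=\dd\mathfrak p_Sw+\mathfrak p_S\dd w$ if $\ell\geq1$, and $w=w(x_S)+\mathfrak p_S\dd w$ if $\ell=0$. Both $\dd$ and $\mathfrak p_S$ commute with the trace on facets containing $S$, so they preserve admissibility. Also, $\mathfrak p_S$ raises the polynomial degree by at most one, and $\norm{\mathfrak p_Sw}_{L^\infty(K)}\lesssim h_K\norm w_{L^\infty(K)}$. On polynomials of bounded degree, the same bound holds in $L^2(K)$.

Given $c\in\mathcal C^j$, put $c_\emptyset\coloneqq c$. For $m=0,\ldots,j$ and $S\in\Delta_m$, define admissible forms on $\omega_S$ by
\[
w_S\coloneqq\sum_{S'}[S:S']c_{S'},\qquad g_S\coloneqq\mathfrak p_S\dd w_S,\qquad c_S\coloneqq\mathfrak p_Sw_S\quad(\text{if }m<j).
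\]
Here $w_S$ and $g_S$ are $(j-m)$-forms, and
\begin{equation}\label{e:split}
w_S=\dd c_S+g_S\quad\text{if }m<j,\qquad w_S=\bar c_S+g_S\quad\text{if }m=j,
\end{equation}
where $\bar c_S\coloneqq w_S(x_S)$. By admissibility, the number $\bar c_S$ is the same on all elements of $\omega_S$, and it vanishes if $\phi_S\notin\mathcal C$. For $m=0$, we have $\dd w_S=\dd c$. For $m\geq1$, equations \eqref{e:dd} and \eqref{e:split} give $\dd w_S=-\sum_{S'}[S:S']g_{S'}$. By induction,
\begin{equation}\label{e:g}
\norm{g_S}_K\lesssim h_K^{m+1}\norm{\dd c}_K\qquad\text{for }S\in\Delta_m,\ K\supseteq S.
\end{equation}

\emph{Step 2: expansion of $(f,c)_\Omega$.}
Let $Q_m\coloneqq\sum_{S\in\Delta_m}\phi_S\wedge w_S$, so that $Q_0=c$. For $m<j$, we have $\sum_{S\in\Delta_m}\dd\phi_S\wedge c_S=Q_{m+1}$. Hence \eqref{e:split} and the Leibniz rule give
\[
Q_m=(-1)^{m+1}Q_{m+1}+(-1)^m\,\dd\sum_{S\in\Delta_m}\phi_S\wedge c_S+\sum_{S\in\Delta_m}\phi_S\wedge g_S.
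\]
Iterating, and using \eqref{e:split} once more for $m=j$, we find
\[
c=\kappa\sum_{S\in\Delta_j}\bar c_S\phi_S+\dd\zeta+g,
\]
where $\kappa=\pm1$ depends only on $j$, and $\zeta$ is absent if $j=0$. The forms $\zeta$ and $g$ are conforming piecewise polynomials of bounded degree that satisfy the boundary condition of $\mathcal C$, if any. By \eqref{e:g} and scaling, $\norm{I_hg}_K\lesssim\norm g_K\lesssim h_K\norm{\dd c}_K$.

Now apply $I_h$ to this identity. It fixes $c$ and the Whitney forms, and $I_h\dd\zeta$ is a closed form in $\mathcal C^j$, hence orthogonal to $f$. For $S\in\Delta_j$, put $f_S\coloneqq\kappa(f,\phi_S)_\Omega$ if $\phi_S\in\mathcal C$, and $f_S\coloneqq0$ otherwise. Then
\begin{equation}\label{e:first}
\Bigl|(f,c)_\Omega-\sum_{S\in\Delta_j}f_S\bar c_S\Bigr|=|(f,I_hg)_\Omega|\lesssim\norm{\hh^{1/2}f}_\Omega\norm{\hh^{1/2}\dd c}_\Omega.
\end{equation}

\emph{Step 3: a closed Whitney form built from $f$.}
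We construct forms $\theta_S\in\mathcal W_S^{n-j+m}$ for $S\in\Delta_m$, independent of $c$, by descending induction on $m$. For $m=j$, let $\theta_S$ be the multiple of one $\phi_K$, with $K\supseteq S$, whose integral is $f_S$. For $0\leq m<j$, let $\theta_S$ solve
\begin{equation}\label{e:theta}
\dd\theta_S=(-1)^{n-j+m+1}\sum_{R\in\Delta_{m+1}}[R:S]\theta_R.
\end{equation}
The right-hand side lies in $\mathcal W_S$. If $m=j-1$, it is an $n$-form, and when $\phi_S\in\mathcal C$, its integral is $\pm(f,\dd\phi_S)_\Omega=0$. If $m<j-1$, it has degree less than $n$ and is closed, by \eqref{e:dd}. In all cases, Lemma~\ref{l:local} shows that \eqref{e:theta} is solvable.

Choose the solution whose vector of Whitney coefficients has the least Euclidean norm. The matrix of \eqref{e:theta} has bounded size and entries in $\{0,\pm1\}$, so only finitely many matrices occur. The coefficients of $\theta_S$ are therefore bounded by a constant times
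\[
\max\bigl\{|f_R|:R\in\Delta_j,\ R\supseteq S\bigr\}\lesssim h_S^{n/2-j}\norm f_{\omega_S}.
\]
The Whitney $(n-j+m)$-forms in $\mathcal W_S$ have $L^2$ norm $\lesssim h_S^{j-m-n/2}$, so
\begin{equation}\label{e:theta_bound}
\norm{\theta_S}_\Omega\lesssim h_S^{-m}\norm f_{\omega_S}\qquad\text{for }S\in\Delta_m.
\end{equation}
Put $y\coloneqq\sum_{S\in\Delta_0}\theta_S\in\mathcal W^{n-j}$. Then $\norm{\hh^{1/2}y}_\Omega\lesssim\norm{\hh^{1/2}f}_\Omega$. Moreover, $y$ is closed: this is trivial if $j=0$, and otherwise it follows from \eqref{e:dd} and \eqref{e:theta}.

\emph{Step 4: expansion of $\int_\Omega y\wedge c$.}
Let $T_m\coloneqq\sum_{S\in\Delta_m}\int_\Omega\theta_S\wedge w_S$, so that $T_0=\int_\Omega y\wedge c$. For $m<j$, the form $\theta_S\wedge c_S$ is conforming and has zero trace on $\partial\Omega$. Stokes's theorem and \eqref{e:theta} thus give
\[
\int_\Omega\theta_S\wedge\dd c_S=\sum_{R\in\Delta_{m+1}}[R:S]\int_\Omega\theta_R\wedge c_S.
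\]
The sum of the right-hand side over $S\in\Delta_m$ is $T_{m+1}$. By \eqref{e:split}, it follows that
\[
\int_\Omega y\wedge c=\sum_{S\in\Delta_j}f_S\bar c_S+\sum_{m=0}^j\sum_{S\in\Delta_m}\int_\Omega\theta_S\wedge g_S.
\]
By \eqref{e:g} and \eqref{e:theta_bound}, each integral in the double sum is bounded by a constant times $h_S\norm f_{\omega_S}\norm{\dd c}_{\omega_S}$. Together with \eqref{e:first} and the bounded overlap of the $\omega_S$, this proves \eqref{e:duality} with $y$ in place of $\dd\psi$.

In particular, $\int_\Omega y\wedge c=(f,c)_\Omega=0$ for every closed $c\in\mathcal C^j$. One of the complexes $\mathcal C$ and $\mathcal W$ computes the cohomology of $\overline\Omega$, and the other computes the cohomology relative to $\partial\Omega$. By Poincar\'e--Lefschetz duality, the wedge pairing between these is nondegenerate. Hence the class of $y$ vanishes, that is, $y=\dd\psi$ for some $\psi\in\mathcal W^{n-j-1}$.
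\end{proof}

\subsection{A graph-norm inequality}

The energy inequality \eqref{e:b3} bounds $\jn V^2$ by $(A_hV,V)_\Omega$. We now show that the jumps are controlled by $A_hV$ alone, with no term involving $V$. This is the step that recovers the half order. Define the seminorm
\[
\gn V\coloneqq\jn V+\norm{\hh^{1/2}AV}_{\Th}.
\]

\begin{theorem}\label{t:graph}
For all $V\in W_h$,
\[
\gn V\lesssim\norm{\hh^{1/2}A_hV}_\Omega\qquad\text{and}\qquad\gn V\lesssim\norm{\hh^{1/2}A_h^*V}_\Omega.
\]
\end{theorem}

\begin{proof}
Let $G=(g_1,g_2)\coloneqq A_hV$ and $N\coloneqq\norm{\hh^{1/2}G}_\Omega$. Testing with $\hh AV\in W_h$, and using \eqref{e:b1} and an inverse trace inequality, we get $\norm{\hh^{1/2}AV}_{\Th}\lesssim N+\jn V$. Thus
\begin{equation}\label{e:volume}
\gn V\lesssim N+\jn V.
\end{equation}

If $Z\in C_h\cap\ker A$, then $Z\in W_h$, and $(G,Z)_\Omega=b(V,Z)=0$ by \eqref{e:b2}. We may therefore apply Lemma~\ref{l:duality} twice: to $g_1$ with $\mathcal C^j=\mathring{\mathcal P}^-_{r+1}\Lambda^k(\Th)$, and to $\star g_2$ with $\mathcal C^j=\mathcal P^-_{r+1}\Lambda^{n-k-1}(\Th)$. This gives a Whitney $(n-k-1)$-form $\psi_1$ and a Whitney $k$-form $\psi_2$, the latter with zero trace on $\partial\Omega$. Let $\Psi\coloneqq(-\psi_2,\pm\star\psi_1)\in C_h$, with the sign chosen so that
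\[
\bigl(A\Psi,(v,\eta)\bigr)_\Omega=\int_\Omega\dd\psi_1\wedge v+\int_\Omega\dd\psi_2\wedge\star\eta.
\]
Then $\norm{\hh^{1/2}A\Psi}_\Omega\lesssim N$, and $|(G-A\Psi,Y)_\Omega|\lesssim N\norm{\hh^{1/2}AY}_\Omega$ for all $Y\in C_h$. Splitting a broken field as $Y=Y^c+(Y-Y^c)$ and using Lemma~\ref{l:average}, we obtain
\begin{equation}\label{e:remainder}
|(G-A\Psi,Y)_\Omega|\lesssim N\gn Y\qquad\text{for all }Y\in W_h.
\end{equation}

Next, we replace $\Psi$ by $P_h\Psi$; the two coincide unless $r=0$. On an element $K$ with barycenter $x_K$, a Whitney $\ell$-form $\psi$ equals $\psi(x_K)+(\ell+1)^{-1}\iota_{x-x_K}\dd\psi$. Hence $\norm{\Psi-P_h\Psi}_K\lesssim h_K\norm{A\Psi}_K$. Since $\jn\Psi=0$, inverse inequalities give
\begin{equation}\label{e:Psi}
\norm{\Psi-P_h\Psi}_{\partial\Th}+\gn{P_h\Psi}\lesssim N.
\end{equation}

Now apply the energy inequality to $Y\coloneqq V-P_h\Psi\in W_h$. We have $b(V,Y)=(G,Y)_\Omega$ by definition, and $b(\Psi,Y)=(A\Psi,Y)_\Omega$ by \eqref{e:b1}. Therefore,
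\[
\jn Y^2\lesssim b(Y,Y)=(G-A\Psi,Y)_\Omega+b(\Psi-P_h\Psi,Y).
\]
Since $\Psi-P_h\Psi$ is orthogonal to $AY\in W_h$, the last term is $\lesssim N\jn Y$, by \eqref{e:b2} and \eqref{e:Psi}. With \eqref{e:remainder}, this gives $\jn Y^2\lesssim N\gn Y$. Finally, \eqref{e:volume} and \eqref{e:Psi} imply
\[
\gn V^2\lesssim N^2+\jn Y^2\lesssim N^2+N\gn V,
\]
and hence $\gn V\lesssim N$.

The second inequality follows by applying the same argument to the transposed form, with $-A$ in place of $A$ and $-\Psi$ in place of $\Psi$.
\end{proof}

\subsection{Construction of the projection}

For $s\geq0$, define
\[
\norm U_{s,A}^2\coloneqq\sum_{K\in\Th}\norm U_{H^s(K)}^2+\norm{AU}_\Omega^2.
\]
Only elementwise smoothness enters this norm, so $U\in D(A)$ may jump across material interfaces that are resolved by the mesh.

\begin{theorem}\label{t:projection}
There is a linear map $\Pi_h\colon D(A)\to W_h$ such that, for all $U\in D(A)$,
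\begin{equation}\label{e:projection}
A_h\Pi_hU=P_hAU,\qquad\norm{\hh^{-1/2}(U-\Pi_hU)}_\Omega\lesssim\mathsf E_h(U).
\end{equation}
In particular, $\Pi_h$ is the identity on $W_h\cap D(A)$, and
\begin{equation}\label{e:rate}
\norm{U-\Pi_hU}_\Omega\lesssim h^s\norm U_{s,A}\qquad\text{for }\tfrac12\leq s\leq r+1.
\end{equation}
On quasi-uniform meshes, \eqref{e:rate} holds for all $0\leq s\leq r+1$. The constant in \eqref{e:rate} may also depend on $s$ and, for $s<\frac12$, on the quasi-uniformity.
\end{theorem}

\begin{proof}
For piecewise polynomial $V$, let $\ell(V)\coloneqq(AU,V)_\Omega-b(P_hU,V)$. If $V\in C_h$, then $AV\in W_h$, so skew-adjointness and \eqref{e:b2} give
\[
\ell(V)=-(U-P_hU,AV)_\Omega=0.
\]
For $V\in W_h$, it follows from \eqref{e:b1} and Lemmas~\ref{l:average} and~\ref{l:bubble} that
\[
|\ell(V)|=|\ell(V-V^c)|\lesssim\bigl|\bigl(A(U-P_hU),V-V^c\bigr)_{\Th}\bigr|+\jn{P_hU}\norm{V-V^c}_{\partial\Th}\lesssim\mathsf E_h(U)\jn V.
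\]
By Theorem~\ref{t:graph}, we conclude that $|\ell(V)|\lesssim\mathsf E_h(U)\norm{\hh^{1/2}A_h^*V}_\Omega$.

Thus $A_h^*V\mapsto\ell(V)$ is a well-defined functional on the range of $A_h^*$. Let $X$ be its Riesz representative for the inner product $(\hh\,\cdot,\cdot)_\Omega$ on that range. Then $X$ depends linearly on $U$, and
\[
b(\hh X,V)=(\hh X,A_h^*V)_\Omega=\ell(V)\quad\text{for all }V\in W_h,\qquad\norm{\hh^{1/2}X}_\Omega\lesssim\mathsf E_h(U).
\]
Hence $\Pi_hU\coloneqq P_hU+\hh X$ satisfies \eqref{e:projection}.

Consequently, $\norm{U-\Pi_hU}_\Omega\lesssim h^{1/2}\mathsf E_h(U)$. By the Bramble--Hilbert lemma, $\norm{U-P_hU}_K\lesssim h_K^s\norm U_{H^s(K)}$. Likewise, $\norm{AU-P_hAU}_K\lesssim h_K^{s-1}\norm U_{H^s(K)}$ if $s\geq1$, while this term is at most $\norm{AU}_K$ if $s<1$. Finally, $h_K^{s-1/2}\lesssim h^{s-1/2}$ if $s\geq\frac12$ or the mesh is quasi-uniform. This proves \eqref{e:rate}.
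\end{proof}

\section{Error estimates}\label{s:errors}

In this section, constants may also depend on the upper and lower bounds for $M$. We call $s$ \emph{allowed} if $\frac12\leq s\leq r+1$, or if $0\leq s\leq r+1$ and the meshes are quasi-uniform.

\subsection{Maxwell's equations}

\begin{theorem}\label{t:maxwell}
Let $s$ be allowed.
\begin{enumerate}
\item If $U\in D(A)$ solves \eqref{e:stationary}, then the solution of \eqref{e:hybrid} satisfies
\[
\norm{U-U_h}_\Omega\lesssim h^s\norm U_{s,A}.
\]
\item If $U\in W^{1,1}(0,T;D(A))$ solves \eqref{e:evolution}, then the semidiscrete solution satisfies
\[
\max_{0\leq t\leq T}\norm{U(t)-U_h(t)}_\Omega\lesssim h^s\Bigl(\norm{U(0)}_{s,A}+\int_0^T\norm{\partial_tU}_{s,A}\,\dd t\Bigr).
\]
\end{enumerate}
The constants are independent of $\Omega$ and $T$.
\end{theorem}

\begin{proof}
Let $E\coloneqq\Pi_hU-U_h$ and $\norm V_M^2\coloneqq(MV,V)_\Omega$. By \eqref{e:projection}, we have $b(\Pi_hU,V)=(AU,V)_\Omega$ for all $V\in W_h$. In the stationary case, subtracting \eqref{e:reduced} gives
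\[
\norm E_M^2+b(E,E)=\bigl(M(\Pi_hU-U),E\bigr)_\Omega.
\]
Thus $\norm E_M\leq\norm{U-\Pi_hU}_M$, and the first estimate follows from \eqref{e:rate}.

In the evolution case, $\Pi_h$ commutes with $\partial_t$, since it is bounded on $D(A)$. Hence
\[
\frac12\frac{\dd}{\dd t}\norm E_M^2+b(E,E)=\bigl(M(\Pi_h-I)\partial_tU,E\bigr)_\Omega,
\]
and therefore
\[
\norm{E(t)}_M\leq\norm{E(0)}_M+\int_0^t\norm{(I-\Pi_h)\partial_tU}_M.
\]
The same inequality holds with $(I-\Pi_h)U$ in place of $E$. Since $E(0)=P_h(\Pi_h-I)U(0)$, the second estimate also follows from \eqref{e:rate}.
\end{proof}

Taking $n=3$, $k=1$, and $s=r+1$, and recalling Remark~\ref{r:upwind}, we obtain order $r+1$ for the upwind DG method for Maxwell's equations, for every $r\geq0$. This is the best order that degree-$r$ polynomials allow. As in the acoustic case \cite{CQ}, the estimate asks for the same spatial smoothness of $\partial_tU$ as of $U$.

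\subsection{The vector Laplacian on general polytopes}

Let $X^j\coloneqq\mathring H\Lambda^j\cap H^*\Lambda^j$, with the graph norm, and let $1\leq k\leq n-1$. Given $f\in L^2\Lambda^k$ and $\alpha\geq0$, the Hodge--Laplace problem asks for $u\in X^k$ such that
\begin{equation}\label{e:hodge}
(\delta u,\delta v)_\Omega+(\dd u,\dd v)_\Omega+\alpha(u,v)_\Omega=(f,v)_\Omega\qquad\text{for all }v\in X^k.
\end{equation}
For $k=1$, this is the problem of \cite{BCS} when $n=2$, and it is \eqref{e:laplace3} when $n=3$. We recall a standard consequence of the Hodge decomposition; cf.~\cite{AFW10}.

\begin{lemma}\label{l:hodge}
Suppose $\xi\in\delta H^*\Lambda^k$, $\chi\in\dd\mathring H\Lambda^k$, and $g\in L^2\Lambda^k$ satisfy $(\xi,\delta v)_\Omega+(\chi,\dd v)_\Omega=(g,v)_\Omega$ for all $v\in X^k$. Then $\xi\in X^{k-1}$, $\chi\in X^{k+1}$, and $\dd\xi+\delta\chi=g$, with $\norm{\dd\xi}_\Omega,\norm{\delta\chi}_\Omega\leq\norm g_\Omega$.
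\end{lemma}

\begin{proof}
Given $v\in H^*\Lambda^k$, let $v'$ be its $L^2$ projection onto $(\ker\delta)^\perp$. Then $v'\in X^k$, $\dd v'=0$, and $\delta v'=\delta v$, so $|(\xi,\delta v)_\Omega|=|(g,v')_\Omega|\leq\norm g_\Omega\norm v_\Omega$. Hence $\xi\in\mathring H\Lambda^{k-1}$ and $\norm{\dd\xi}_\Omega\leq\norm g_\Omega$. Since $\delta\xi=0$, we have $\xi\in X^{k-1}$. The argument for $\chi$ is symmetric, and the identity follows by integration by parts.
\end{proof}

Consequently, $\sigma\coloneqq-\delta u$ and $\rho\coloneqq\dd u$ lie in $X^{k-1}$ and $X^{k+1}$, and
\begin{equation}\label{e:system}
\sigma+\delta u=0,\qquad\alpha u-\dd\sigma+\delta\rho=f,\qquad\rho-\dd u=0.
\end{equation}
Suppose that $\alpha>0$, and put $w\coloneqq\alpha u+\delta\rho$. Then $\delta w=-\alpha\sigma$. With $M=\operatorname{diag}(\alpha,1)$, the system \eqref{e:system} therefore splits into two problems of the form \eqref{e:stationary}, in form degrees $k-1$ and $k$:
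\begin{equation}\label{e:factor}
(M+A)(\sigma,w)=(0,f),\qquad(M+A)(u,\rho)=(w,0).
\end{equation}
Let $(\sigma_h,w_h)$ be the hybrid approximation of the first problem, and let $(u_h,\rho_h)$ be that of the second, with $w_h$ in place of $w$ on the right-hand side. By Section~\ref{s:condensation}, each step condenses to a symmetric positive-definite system on the facets. One may take $\gamma=1$ in both.

\begin{corollary}\label{c:laplace}
If $\alpha>0$ and $s$ is allowed, then on every Lipschitz polytope,
\[
\norm{\sigma-\sigma_h}_\Omega+\norm{u-u_h}_\Omega+\norm{\rho-\rho_h}_\Omega\lesssim h^s\bigl(\norm{(\sigma,w)}_{s,A}+\norm{(u,\rho)}_{s,A}\bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:maxwell}(1) to both problems in \eqref{e:factor}. By \eqref{e:reduced} and \eqref{e:b3}, replacing $w$ by $w_h$ changes the second discrete solution by at most a constant times $\norm{w-w_h}_\Omega$, which the first estimate controls.
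\end{proof}

Thus the order is $s$ whenever $u$, $\delta u$, $\dd u$, and $\delta\dd u$ lie in $H^s$. This includes singular solutions with $s<1$, and the method needs no information about their singular exponents.

\subsection{The coupled HDG method}

We finally consider the equal-order HDG discretization of the whole system \eqref{e:system}, as in \cite{CNS,RSX}. (The boundary conditions in \cite{RSX} correspond to ours under the Hodge star.) For triples $U=(\sigma,u,\rho)$ and $V=(\tau,v,\eta)$, let $\mathcal M\coloneqq\operatorname{diag}(1,\alpha,1)$ and
\[
\mathcal AU\coloneqq(\delta u,\,\delta\rho-\dd\sigma,\,-\dd u),\qquad
B(U,V)\coloneqq(\mathcal MU,V)_\Omega+b\bigl((\sigma,u),(\tau,v)\bigr)+b\bigl((u,\rho),(v,\eta)\bigr).
\]
The two forms $b$ may have different penalties. Their sum satisfies Lemma~\ref{l:b}, with $\mathcal A$ in place of $A$ and with $\jn U^2\coloneqq\jn{(\sigma,u)}^2+\jn{(u,\rho)}^2$. The method seeks a broken degree-$r$ triple $U_h$ such that
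\begin{equation}\label{e:coupled}
B(U_h,V)=(f,v)_\Omega\qquad\text{for all broken degree-$r$ triples }V.
\end{equation}
For $\alpha>0$, it is uniquely solvable. For $\alpha=0$, Lemma~\ref{l:b} shows that every null vector of $B$ or its transpose has the form $(0,v,0)$, with $v\in X^k$ and $\dd v=0$, $\delta v=0$. Hence \eqref{e:coupled} is solvable whenever \eqref{e:hodge} is, and $\sigma_h$ and $\rho_h$ are unique.

This method penalizes both the tangential and normal jumps of $u_h$, so Theorem~\ref{t:projection} does not apply to it. We instead use duality, as in \cite{CCPS,RSX}. The new point is to use only one Hodge component of each auxiliary error as dual data, and to recover the other component from the conforming complex. Call $\Omega$ \emph{$t$-regular} if $X^j$ embeds continuously in $H^t$ for all $j$. Convex domains are $1$-regular \cite{Mitrea}, and Lipschitz polyhedra in $\mathbb{R}^3$ are $t$-regular for some $t>\frac12$ \cite{ABDG}.

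\begin{theorem}\label{t:coupled}
Let $\alpha\geq0$, and let $\Omega$ be $t$-regular, where $\frac12<t\leq1$. Suppose $u$ solves \eqref{e:hodge} and $U=(\sigma,u,\rho)\in H^s(\Omega)$, where $\frac12<s\leq r+1$. Then every solution of \eqref{e:coupled} satisfies
\[
\norm{\sigma-\sigma_h}_\Omega+\alpha^{1/2}\norm{u-u_h}_\Omega+\norm{\rho-\rho_h}_\Omega\lesssim h^{s+t-1}\norm U_{H^s(\Omega)},
\]
with a constant that also depends on $\Omega$, $\alpha$, $s$, and $t$. In particular, the order is $r+1$ for smooth solutions on convex domains.
\end{theorem}

\begin{proof}
Let $E=(E_\sigma,E_u,E_\rho)\coloneqq P_hU-U_h$, and let $\Theta\coloneqq\norm{U-P_hU}_{\partial\Th}\lesssim h^{s-1/2}\norm U_{H^s(\Omega)}$. By \eqref{e:b1}, the exact solution satisfies \eqref{e:coupled}. Hence \eqref{e:b2} gives, for all discrete $V$,
\begin{equation}\label{e:error}
|B(E,V)|=|B(P_hU-U,V)|\lesssim\Theta\jn V.
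\end{equation}
Taking $V=E$ yields $\jn E\lesssim\Theta$.

Let $G_\sigma$ and $G_\rho$ be the $L^2$ projections of $E_\sigma$ onto $\delta H^*\Lambda^k$ and of $E_\rho$ onto $\dd\mathring H\Lambda^k$. (These ranges are closed.) Put
\[
N^2\coloneqq\norm{G_\sigma}_\Omega^2+\alpha\norm{E_u}_\Omega^2+\norm{G_\rho}_\Omega^2.
\]
Let $z\in X^k$, taken orthogonal to the harmonic forms if $\alpha=0$, solve
\[
(\delta z+G_\sigma,\delta v)_\Omega+(\dd z-G_\rho,\dd v)_\Omega=\alpha(E_u-z,v)_\Omega\qquad\text{for all }v\in X^k.
\]
Then $\norm z_{X^k}\lesssim N$. By Lemma~\ref{l:hodge}, the triple $\Phi\coloneqq(\delta z+G_\sigma,\,z,\,G_\rho-\dd z)$ lies in $X^{k-1}\times X^k\times X^{k+1}$, with norm $\lesssim N$, and
\[
(\mathcal M-\mathcal A)\Phi=(G_\sigma,\alpha E_u,G_\rho).
\]
By $t$-regularity, $\Phi$ is piecewise regular, $\jn\Phi=0$, and $\norm{\Phi-P_h\Phi}_{\partial\Th}\lesssim h^{t-1/2}N$. Using \eqref{e:b2}, and then \eqref{e:b1} and \eqref{e:error}, we find
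\[
N^2=B(E,\Phi)=B(E,\Phi-P_h\Phi)+B(E,P_h\Phi)\lesssim\bigl(\jn E+\Theta\bigr)\norm{\Phi-P_h\Phi}_{\partial\Th}.
\]
Therefore $N\lesssim h^{t-1/2}\Theta$.

It remains to recover $E_\sigma$ and $E_\rho$ from $G_\sigma$ and $G_\rho$. By \cite{CW}, there are projections $\pi_h$ onto $\mathcal P^-_{r+1}\Lambda^j(\Th)$, and onto $\mathring{\mathcal P}^-_{r+1}\Lambda^j(\Th)$, that commute with $\dd$ on the corresponding Sobolev spaces and are uniformly bounded in $L^2$. Lemma~\ref{l:average} gives $c\in\mathring{\mathcal P}^-_{r+1}\Lambda^{k-1}(\Th)$ with $\norm{E_\sigma-c}_\Omega\lesssim h^{1/2}\Theta$. Let $c'$ be the $L^2$ projection of $c$ onto $\delta H^*\Lambda^k$. Then $c-c'$ is a closed form in $\mathring H\Lambda^{k-1}$, so
\[
\zeta\coloneqq\pi_h(c-c')=c-\pi_hc'
\]
is closed and conforming, and thus has degree at most $r$. Taking $V=(\zeta,0,0)$ in \eqref{e:error} and \eqref{e:b2} shows that $(E_\sigma,\zeta)_\Omega=0$. Since $\norm{c'-G_\sigma}_\Omega\leq\norm{c-E_\sigma}_\Omega$, we conclude that
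\[
\norm{E_\sigma}_\Omega\leq\norm{E_\sigma-\zeta}_\Omega\leq\norm{E_\sigma-c}_\Omega+\norm{\pi_hc'}_\Omega\lesssim h^{1/2}\Theta+N.
\]
The same argument, without the boundary condition, applies to $\star E_\rho$. Adding the error $\norm{U-P_hU}_\Omega\lesssim h^s\norm U_{H^s(\Omega)}$ gives the result.
\end{proof}

\section{Conclusion}

On simplicial meshes, equal-order hybrid methods for the exterior derivative admit a commuting projection with optimal approximation properties, for any penalty of order one. The upwind method for Maxwell's equations therefore does not lose half an order, and the vector Laplacian can be approximated optimally in any dimension without adapting the penalty to the singularities of the domain. The proof requires that the kernel of $A_h$ consist of the closed and coclosed forms of conforming finite element complexes. Scalar transport has no such structure, so there is no conflict with the counterexample in \cite{Peterson}.

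Three questions remain open here. First, the weight $\hh^{-1/2}$ in \eqref{e:projection} comes from the energy inequality, and we do not know whether the corresponding unweighted best-approximation estimate holds on all strongly graded meshes. Second, Corollary~\ref{c:laplace} assumes smoothness of $\delta\dd u$, so it gives no rate when $f$ is merely in $L^2$. Third, Theorem~\ref{t:coupled} gives only order $r+t$ for smooth solutions on nonconvex domains. An improvement to $r+1$ would presumably require error estimates localized near the reentrant edges.

\end{document}
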